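\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A short proof of interior bubbling]{A short proof of interior bubbling for the critical Lin--Ni--Takagi problem in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Musso, Rom\'an and Wei showed that the Neumann problem for $\Delta u-\la u+u^5=0$ in a smooth bounded domain of $\R^3$ has positive solutions that bubble at an interior point as $\la$ decreases to certain positive values, which are determined by the Green function $G_\la$ of $-\Delta+\la$. We give a short, self-contained proof. The approximate solution is the standard bubble with the distance to its center replaced by $1/(4\pi G_\la)$. It satisfies the boundary condition exactly and its error has a closed form, so the construction needs only Sobolev norms and one asymptotic computation.
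\end{abstract}
\maketitle

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^3$ and a number $\la>0$, we study the problem
\begin{equation}\label{P}
\Delta u-\la u+u^5=0,\quad u>0\quad\text{in }\Omega,\qquad \frac{\pp u}{\pp\nu}=0\quad\text{on }\pp\Omega .
\end{equation}
This is the critical case of the problem of Lin, Ni and Takagi \cite{LNT}. It always has the constant solution $\la^{1/4}$. For convex $\Omega$ and small $\la$ there is no other solution \cite{Z,WX}, while for large $\la$ the solutions of least energy concentrate at the boundary \cite{NPT}. Concentration is modeled on the \emph{bubbles}
\[
w_{\zeta,\mu}(x)=3^{1/4}\Big(\frac{\mu}{\mu^2+|x-\zeta|^2}\Big)^{1/2},\qquad \zeta\in\R^3,\ \mu>0,
\]
which solve $\Delta w+w^5=0$ in $\R^3$. Rey and Wei \cite{RW} obtained interior bubbles for exponents close to, but different from, $5$. For the exponent $5$ itself, del Pino, Musso, Rom\'an and Wei \cite{DMRW} discovered the following phenomenon.

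\begin{teo}\label{teo1}
There is a number $\la_*\in(0,\infty)$ with the following property. Whenever $\la-\la_*>0$ is small enough, Problem \eqref{P} has a nonconstant solution
\[
u_\la=w_{x_\la,\mu_\la}+O(\mu_\la^{1/2})\quad\text{uniformly in }\Omega,
\]
where $0<\mu_\la=O(\la-\la_*)$ and $x_\la$ remains in a compact subset of $\Omega$.
\end{teo}

To describe $\la_*$, let $G_\la(x,\zeta)$ solve $-\Delta_xG_\la+\la G_\la=\delta_\zeta$ with zero Neumann data, and define the \emph{Robin function}
\[
g_\la(\zeta)=\lim_{x\to\zeta}\Big(\frac1{4\pi|x-\zeta|}-G_\la(x,\zeta)\Big).
\]
Then $\la_*=\sup\{\la>0:\ \sup_\Omega g_\la<0\}$, and $g_\la(x_\la)\to\max_\Omega g_{\la_*}=0$ as $\la\downarrow\la_*$. Theorem \ref{teo1} is a special case of the main result of \cite{DMRW}, which is Theorem \ref{teo2} below. Its counterpart for the Brezis--Nirenberg problem is due to del Pino, Dolbeault and Musso \cite{DDM}. Sign-changing solutions of the Neumann problem have since been constructed in \cite{S,Wu}.

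Our purpose is to give a simpler proof of both theorems. In \cite{DMRW} the bubble is corrected by solving an auxiliary boundary value problem, and this correction is expanded together with derivatives of order up to two in the parameters. The linearized operator is inverted in weighted uniform norms by means of barriers. First and second parameter derivatives of the remainder are then estimated. We start instead from
\begin{equation}\label{W}
W=3^{1/4}\Big(\frac{\mu}{\mu^2+t^2}\Big)^{1/2},\qquad t(x)=\frac1{4\pi G_\la(x,\zeta)} .
\end{equation}
This function has zero normal derivative and satisfies the exact equation
\begin{equation}\label{key}
-\Delta W+\la W=|\nabla t|^2\,W^5+\frac{\la\mu}{\sqrt3}\,W^3 .
\end{equation}
For the relevant parameters the error is $O(\mu^2)$ in $L^{6/5}$, which is small enough for a plain reduction in $H^1(\Omega)$. Thus we need no auxiliary problem, no weighted norms or barriers, and no estimate on the derivatives of the remainder. The only expansion is the Taylor expansion of $|\nabla t|^2$ at $\zeta$. It determines the scale with relative error $O(\la-\la_*)$, which is the precision required by a uniform remainder $O(\mu_\la^{1/2})$ when $\mu_\la$ is prescribed by a formula.

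Composing a radial profile with a Green function is the \emph{harmonic transplantation} of Hersch \cite{H}, which was applied to the critical Sobolev constant in \cite{BBF}. To our recollection, a bubble evaluated at the reciprocal of a Green function also occurs in the blow-up examples of Druet and Laurain \cite{DL}, and we claim no priority for this device. The finite-dimensional reduction is classical (see \cite{R}). The leading part of the reduced energy, and the use of a maximum in one case and a topological argument in the other, come from \cite{DDM,DMRW}. What we add is the observation that \eqref{key} removes most of the work from that scheme. Apart from textbook material, the only result we quote is the nondegeneracy of the bubble, stated in \S\ref{linear}.

\section{Properties of $g_\la$ and the main result}

We shall see that $g_\la$ is smooth and tends to $-\infty$ at $\pp\Omega$. Accordingly, we set $g_\la=-\infty$ on $\pp\Omega$.

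\begin{teo}\label{teo2}
Let $\la_0>0$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $0=\sup_\DD g_{\la_0}>\sup_{\pp\DD}g_{\la_0}$ for some open set $\DD\subset\Omega$.
\item[(b)] $g_{\la_0}$ has a nondegenerate critical point $x_0\in\Omega$ with $g_{\la_0}(x_0)=0$.
\end{itemize}
Then, whenever $\la-\la_0>0$ is small enough, Problem \eqref{P} has a solution
\[
u_\la=w_{x_\la,\mu_\la}+O(\mu_\la^{1/2})\quad\text{uniformly in }\Omega,\qquad \mu_\la=\frac{4\,g_\la(x_\la)}{\la}.
\]
In case {\rm(a)} the points $x_\la$ lie in a fixed compact subset of $\DD$, and in case {\rm(b)} $x_\la=x_0+O(\la-\la_0)$. Moreover, there are constants $\alpha,\beta>0$ such that
\[
\alpha(\la-\la_0)\le g_\la(x_\la)\le\beta(\la-\la_0).
\]
\end{teo}

The facts about $g_\la$ in the next two lemmas are essentially known \cite{RW,DMRW}; we include short proofs. Recall that $G_\la$ is symmetric and that $G_\la(\cdot,\zeta)>0$ on $\overline\Omega\setminus\{\zeta\}$. Throughout the paper $k=\sqrt\la$, $r=|x-\zeta|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Define $h_\la$ by
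\begin{equation}\label{h}
G_\la(x,\zeta)=\frac{\cosh kr}{4\pi r}-h_\la(x,\zeta).
\end{equation}

\begin{lemma}\label{smooth}
The function $h_\la(x,\zeta)$ is smooth in $(x,\zeta,\la)\in\overline\Omega\times\Omega\times(0,\infty)$, and $\Delta_xh_\la=\la h_\la$. Moreover,
\[
g_\la(\zeta)=h_\la(\zeta,\zeta),\qquad \nabla g_\la(\zeta)=2\nabla_xh_\la(\zeta,\zeta),\qquad \pp_\la g_\la(\zeta)=\|G_\la(\cdot,\zeta)\|_2^2>0 .
\]
\end{lemma}

\begin{proof}
The first term on the right of \eqref{h} is a fundamental solution of $-\Delta+\la$. Hence $h_\la(\cdot,\zeta)$ solves the homogeneous equation, with Neumann data that are smooth in $(x,\zeta,\la)$, and elliptic regularity gives the first assertion. The formula for $g_\la$ holds because $(\cosh kr-1)/r\to0$ as $r\to0$, and the formula for $\nabla g_\la$ holds because $h_\la$ is symmetric. Finally, the resolvent identity gives
\[
g_{\la'}(\zeta)-g_\la(\zeta)=(\la'-\la)\int_\Omega G_\la(x,\zeta)\,G_{\la'}(x,\zeta)\,dx ,
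\]
and we divide by $\la'-\la$ and let $\la'\to\la$.
\end{proof}

\begin{lemma}\label{limits}
We have $g_\la(\zeta)\to-\infty$ as $\zeta\to\pp\Omega$. The function $M_\la=\max_\Omega g_\la$ is continuous and strictly increasing, with limits $-\infty$ as $\la\to0$ and $+\infty$ as $\la\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi=e^{-kr}/(4\pi r)$ and $\psi=G_\la(\cdot,\zeta)-\Phi$, so that $g_\la(\zeta)=k/(4\pi)-\psi(\zeta)$. Since $\Delta\psi=\la\psi$ in $\Omega$ and $\pp_\nu\psi=-\pp_\nu\Phi$ on $\pp\Omega$, Green's formulas give
\begin{align*}
\psi(\zeta)&=\int_{\pp\Omega}(\Phi\,\pp_\nu\psi-\psi\,\pp_\nu\Phi)=\int_{\pp\Omega}(\psi\,\pp_\nu\psi-\Phi\,\pp_\nu\Phi)\\
&=\int_\Omega(|\nabla\psi|^2+\la\psi^2)+\int_{\R^3\setminus\Omega}(|\nabla\Phi|^2+\la\Phi^2).
\end{align*}
By Fatou's lemma the last integral tends to $\infty$ as $\zeta\to\pp\Omega$, because $r^{-4}$ is not integrable on a cone with vertex $\zeta$. This proves the first assertion. As $g_\la$ increases strictly with $\la$, the convergence is uniform for bounded $\la$, and $M_\la$ is continuous and strictly increasing.

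If $\eta$ is smooth, $\pp_\nu\eta=0$ and $\eta(\zeta)=1$, then $1=\int_\Omega G_\la(\cdot,\zeta)(-\Delta\eta+\la\eta)$. Therefore
\[
\pp_\la g_\la(\zeta)\ge\|-\Delta\eta+\la\eta\|_2^{-2}.
\]
The choice $\eta\equiv1$ gives $\pp_\la g_\la\ge\la^{-2}/|\Omega|$ in $\Omega$, so $M_\la\to-\infty$ as $\la\to0$. For fixed $\zeta$ and large $\la$, the choice $\eta=\eta_0(k(x-\zeta))$ with $\eta_0\in C_c^\infty(\R^3)$, $\eta_0(0)=1$, gives $\pp_\la g_\la(\zeta)\ge C^{-1}\la^{-1/2}$. So $M_\la\to+\infty$ as $\la\to\infty$.
\end{proof}

\begin{corollary}
Theorem \ref{teo2} implies Theorem \ref{teo1}.
\end{corollary}

\begin{proof}
By Lemma \ref{limits}, $\la_*$ is the unique zero of $M_\la$, and (a) holds with $\la_0=\la_*$ and $\DD=\Omega$. The solution is nonconstant since $u_\la(x_\la)\to\infty$, while $u_\la\to0$ away from $x_\la$.
\end{proof}

It remains to prove Theorem \ref{teo2}. In \S\ref{energy} we compute, to leading order, the parameter derivatives of $E_\la(W)$, where
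\[
E_\la(u)=\frac12\int_\Omega(|\nabla u|^2+\la u^2)-\frac16\int_\Omega u^6 .
\]
In \S\ref{critical} we show that any function with this leading behavior has a critical point. The correction to $W$ is built in \S\S\ref{linear}--\ref{nonlinear}, and \S\ref{final} completes the proof.

From now on $\la\in[\la_0,\la_0+1]$, $0<\mu<1$, and $\zeta$ belongs to the open set $\Omega'=\{g_{\la_0}>-1\}$, whose closure is compact in $\Omega$. All constants, including those in $O(\cdot)$, are independent of $\la,\mu,\zeta$ and of $x\in\overline\Omega$.

\section{Energy expansion}\label{energy}

Let $W$ and $t$ be given by \eqref{W}. We abbreviate $w=w_{\zeta,\mu}$, $g=g_\la(\zeta)$, $h=h_\la(x,\zeta)$ and $y=x-\zeta$, and we put
\[
\delta=\mu+|g|,\qquad \sigma=|g|\,r+r^2 .
\]
Parameter derivatives are normalized as follows:
\[
D_0=\mu\,\pp_\mu,\qquad D_i=\mu\,\pp_{\zeta_i}\ \ (i=1,2,3),\qquad z_i=D_iw,\qquad Z_i=D_iW .
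\]
Thus $z_0=\frac w2\,\frac{r^2-\mu^2}{r^2+\mu^2}$ and $z_i=w\,\frac{\mu y_i}{r^2+\mu^2}$ for $i\ge1$, and $|z_j|+|D_iz_j|\le Cw$ for all $i,j$. From $rw^2\le C$, $r^2w^2\le C\mu$ and scaling we get
\begin{gather}
\sigma w^2\le C\delta,\qquad \int_\Omega\sigma w^4\le C\mu\delta,\label{el1}\\
\|w\|_6\le C,\qquad\|w^3\|_{6/5}\le C\mu,\qquad\|w^4\|_3+\|w^5\|_2\le C\mu^{-1}.\label{el2}
\end{gather}

\begin{lemma}\label{ansatz}
The function $W$ satisfies $\pp_\nu W=0$ on $\pp\Omega$ and
\begin{equation}\label{R}
-\Delta W+\la W-W^5=R:=(|\nabla t|^2-1)W^5+\frac{\la\mu}{\sqrt3}W^3\quad\text{in }\Omega .
\end{equation}
Both $W\in H^2(\Omega)$ and $R\in L^2(\Omega)$ are $C^1$ functions of $(\zeta,\mu)$, and
\begin{gather}
C^{-1}w\le W\le Cw,\qquad |W-w|+|Z_i-z_i|\le C\sigma w,\label{close}\\
|R|\le C\delta w^3,\qquad \|R\|_{6/5}\le C\mu\delta,\qquad\|R\|_2\le C\delta,\qquad \|D_iR\|_{6/5}\le C\mu .\label{error}
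\end{gather}
\end{lemma}

\begin{proof}
Write $w=f(r)$ and $W=f(t)$. The profile $f$ satisfies
\[
f''+\frac2sf'=-f^5,\qquad f+sf'=\frac{\mu}{\sqrt3}f^3 .
\]
Away from $\zeta$, the equation $\Delta(1/t)=\la/t$ reads $\Delta t=2|\nabla t|^2/t-\la t$. Therefore
\[
-\Delta W+\la W=-\Big(f''(t)+\frac2tf'(t)\Big)|\nabla t|^2+\la\big(f(t)+tf'(t)\big),
\]
which gives \eqref{key} and \eqref{R} for $x\neq\zeta$. Also $\pp_\nu W=0$, because $\pp_\nu t=0$.

By \eqref{h}, $t=r/P$ with $P=\cosh kr-4\pi rh$. The function $P=4\pi rG_\la$ is continuous and positive, so $C^{-1}\le P\le C$. Since $h=g+O(r)$, we have $P=1+O(\sigma)$. With $A=\cosh kr-kr\sinh kr$, differentiation gives
\begin{equation}\label{grad}
\nabla_xt=P^{-2}\Big(A\frac yr+4\pi r^2\nabla_xh\Big),\qquad
\nabla_\zeta t=P^{-2}\Big(-A\frac yr+4\pi r^2\nabla_\zeta h\Big).
\end{equation}
In particular $\nabla W$ is bounded, so \eqref{R} holds weakly across $\zeta$. Moreover
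\begin{equation}\label{grad2}
|\nabla t|^2=P^{-4}\big(A^2+8\pi A\,r\,y\cdot\nabla_xh+16\pi^2r^4|\nabla_xh|^2\big)=1+O(\sigma).
\end{equation}
Thus $t$ and $|\nabla t|^2$ are smooth functions of $(x,\zeta,r)$, while $r$ is Lipschitz in $\zeta$ and smooth for $\zeta\ne x$. It follows that $\nabla_\zeta|\nabla t|^2$ is bounded. By dominated convergence, $R$ and $W^5$ are $C^1$ functions of $(\zeta,\mu)$ with values in $L^2$. By \eqref{R}, $W$ is then $C^1$ with values in $H^2$.

As functions of $\log s$, the three expressions $\log f(s)$, $\frac{s^2-\mu^2}{s^2+\mu^2}$ and $\frac{\mu s}{s^2+\mu^2}$ are Lipschitz, uniformly in $\mu$. Since $\log t-\log r=O(\sigma)$, and $\nabla_\zeta t=-y/r+O(\sigma)$ by \eqref{grad}, we obtain \eqref{close}. Finally, \eqref{R}, \eqref{close} and \eqref{grad2} give
\[
|R|\le C(\sigma w^5+\mu w^3),\qquad |D_iR|\le C(\mu w^5+\sigma w^5+\mu w^3),
\]
and \eqref{error} follows from \eqref{el1} and \eqref{el2}.
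\end{proof}

By \eqref{R}, $D_iE_\la(W)=\int_\Omega RZ_i$. We compare this integral with the derivatives of
\[
\Psi_\la(\zeta,\mu)=b\,\big(8\mu\,g_\la(\zeta)-\la\mu^2\big),\qquad b=\sqrt3\,\pi^2 .
\]

\begin{lemma}\label{expansion}
For $i=0,\dots,3$ we have $\int_\Omega RZ_i=D_i\Psi_\la+O(\mu\delta^2)$.
\end{lemma}

\begin{proof}
Inserting $A^2=1-\la r^2+O(r^4)$ and $P^{-4}=1-2\la r^2+16\pi rh+O(\sigma^2)$ in \eqref{grad2}, we find
\[
|\nabla t|^2-1=-3\la r^2+8\pi r\,(2h+y\cdot\nabla_xh)+O(\sigma^2).
\]
By Lemma \ref{smooth}, the Taylor expansion of $h$ at $x=\zeta$ is
\[
h=g+\tfrac12\nabla g\cdot y+\tfrac16\la g\,r^2+Q(y)+O(r^3),
\]
where $\nabla g=\nabla g_\la(\zeta)$ and $Q$ is a \emph{harmonic} quadratic form. Since $|g|r^3+r^4\le\sigma^2$, it follows that
\[
|\nabla t|^2-1=q+32\pi rQ(y)+O(\sigma^2),\qquad q=16\pi g\,r-3\la r^2+12\pi r\,\nabla g\cdot y .
\]
By \eqref{close} and \eqref{el1},
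\[
RZ_i=\Big((q+32\pi rQ)\,w^5+\frac{\la\mu}{\sqrt3}w^3\Big)z_i+O(\delta\sigma w^4),
\]
and the last term has integral $O(\mu\delta^2)$.

Let $B\subset\Omega$ be a ball of fixed radius centered at $\zeta$. On $\Omega\setminus B$ the main term is $O(\mu^3)$. On $B$ the term containing $Q$ integrates to zero, because spherical harmonics of degree $2$ are orthogonal to those of degrees $0$ and $1$. The other terms are $O(\mu^3r^{-4})$ on $\R^3\setminus B$. Hence
\[
\int_\Omega RZ_i=J_i+O(\mu\delta^2),\qquad J_i=\int_{\R^3}\Big(qw^5+\frac{\la\mu}{\sqrt3}w^3\Big)z_i .
\]
We evaluate $J_i$ using parity and the elementary integrals
\[
\int_{\R^3}rw^6=3\sqrt3\,\pi\mu,\qquad\int_{\R^3}r^2w^6=\tfrac94\,b\mu^2,\qquad\int_{\R^3}w^4=3\pi^2\mu .
\]
Since $w^5z_0=\frac16D_0(w^6)$ and $w^3z_0=\frac14D_0(w^4)$,
\[
J_0=8b\mu g-\tfrac94\,b\la\mu^2+\tfrac14\,b\la\mu^2=D_0\Psi_\la .
\]
For $i\ge1$ we have $w^5z_i=-\frac\mu6\,\pp_{y_i}(w^6)$, and an integration by parts gives
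\[
J_i=2\pi\mu\int_{\R^3}\pp_{y_i}(r\,\nabla g\cdot y)\,w^6=\frac{8\pi}3\,\mu\,\pp_ig\int_{\R^3}rw^6=8b\mu^2\pp_ig=D_i\Psi_\la .\qedhere
\]
\end{proof}

\section{Critical points for a single bubble}\label{critical}

For $\delta_0\in(0,1)$ consider the open set
\[
\mathcal O_\la=\{(\zeta,\mu)\in\Omega'\times(0,1):\ \delta<\delta_0\}.
\]
We write $\ve=\la-\la_0$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

\begin{lemma}\label{crit}
Assume {\rm(a)} or {\rm(b)}. Let $F_\la\in C^1(\mathcal O_\la)$ satisfy
\begin{equation}\label{F}
|\nabla_{\zeta,\mu}(F_\la-\Psi_\la)|\le C\delta^2,\qquad\lim_{\mu\to0}F_\la(\zeta,\mu)=a_0,
\end{equation}
with constants $\delta_0$, $C$, $a_0$ independent of $\zeta,\mu,\la$. Then, for all small $\ve>0$, $F_\la$ has a critical point $(\zeta,\mu)$ such that
\begin{equation}\label{rate}
g_\la(\zeta)\asymp\ve,\qquad\mu=\frac{4g_\la(\zeta)}\la+O(\ve^2).
\end{equation}
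In case {\rm(a)} $\zeta$ lies in a fixed compact subset of $\DD$, and in case {\rm(b)} $\zeta=x_0+O(\ve)$.
\end{lemma}

\begin{proof}
By \eqref{F},
\begin{equation}\label{dF}
\frac{\pp_\mu F_\la}{2b\la}=\frac{4g_\la(\zeta)}\la-\mu+O(\delta^2),\qquad
\frac{\nabla_\zeta F_\la}{8b\mu}=\nabla g_\la(\zeta)+O(\delta^2/\mu).
\end{equation}
So \eqref{rate} holds at any critical point with $g_\la(\zeta)\asymp\mu\asymp\ve$.

\smallskip
\emph{Case} (a). Fix $\tau\in(0,1)$ with $\sup_{\pp\DD}g_{\la_0}<-\tau$. The set $K=\{\zeta\in\DD:\ g_{\la_0}(\zeta)\ge-\tau\}$ is compact, it lies in $\Omega'$, and $g_{\la_0}=-\tau$ on $\pp K$. By Lemma \ref{smooth}, for small $\ve$ we have $M:=\max_Kg_\la\asymp\ve$ and $g_\la<0$ on $\pp K$. Consider the compact set
\[
S=\{\zeta\in K:\ g_\la(\zeta)\ge M/2\}\times[M/\la,\,7M/\la]\subset\mathcal O_\la .
\]
Integrating \eqref{F} in $\mu$, starting from $0$, we get $F_\la=a_0+\Psi_\la+O(\ve^3)$ on $S$. Now $\max_S\Psi_\la=16bM^2/\la$, attained where $g_\la=M$ and $\mu=4M/\la$. On $\pp S$, either $g_\la=M/2$ or $\mu\in\{M/\la,7M/\la\}$, and so $\Psi_\la\le7bM^2/\la$ there. Hence for small $\ve$ the maximum of $F_\la$ over $S$ is attained in the interior.

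\smallskip
\emph{Case} (b). Let $\mathcal H$ be the Hessian of $g_{\la_0}$ at $x_0$, let $\kappa=\pp_\la g_{\la}(x_0)|_{\la=\la_0}>0$, and put $\bar\mu=4\kappa\ve/\la$. On the compact convex set
\[
S=\{|\zeta-x_0|\le\ve^{2/3}\}\times[\bar\mu/2,\,2\bar\mu]
\]
Taylor's formula gives $g_\la(\zeta)=\kappa\ve+O(\ve^{4/3})$ and $\nabla g_\la(\zeta)=\mathcal H(\zeta-x_0)+O(\ve)$. In particular $\delta\asymp\mu\asymp\ve$ on $S$, and $S\subset\mathcal O_\la$ for small $\ve$. By \eqref{dF}, the continuous map
\[
(\zeta,\mu)\longmapsto\Big(\zeta-\mathcal H^{-1}\frac{\nabla_\zeta F_\la}{8b\mu},\ \ \mu+\frac{\pp_\mu F_\la}{2b\la}\Big)=\big(x_0+O(\ve),\ \bar\mu+O(\ve^{4/3})\big)
\]
sends $S$ into itself. By Brouwer's theorem it has a fixed point. This is a critical point of $F_\la$, and $\zeta=x_0+O(\ve)$.
\end{proof}

\section{The linear problem}\label{linear}

We give $H^1(\Omega)$ the product $\langle\phi,\psi\rangle=\int_\Omega(\nabla\phi\cdot\nabla\psi+\la\phi\psi)$, with norm $\|\cdot\|$, and we set $Y_j=w^4z_j$. The matrix $\big(\int_{\R^3}Y_jz_i\big)_{i,j=0}^3$ is independent of $(\zeta,\mu)$ and diagonal, with positive diagonal entries.

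Let $D^{1,2}=\{\phi\in L^6(\R^3):\nabla\phi\in L^2(\R^3)\}$. We use the following well-known fact \cite{R,BE}.

\smallskip
\noindent\textbf{Nondegeneracy.} \emph{The solutions in $D^{1,2}$ of $-\Delta\phi=5w^4\phi$ are exactly the linear combinations of $z_0,\dots,z_3$.}
\smallskip

Given $e\in L^{6/5}(\Omega)$, we look for a weak solution $(\phi,c)\in H^1(\Omega)\times\R^4$ of
\begin{equation}\label{lin}
\begin{gathered}
-\Delta\phi+\la\phi-5W^4\phi=e+\sum_{j=0}^3c_jY_j\quad\text{in }\Omega,\qquad\pp_\nu\phi=0\quad\text{on }\pp\Omega,\\
\int_\Omega Y_j\phi=0,\qquad j=0,\dots,3 .
\end{gathered}
\end{equation}

\begin{prop}\label{proplin}
For all small $\mu$, Problem \eqref{lin} has a unique solution $(\phi,c)$. The linear operator $e\mapsto(\phi,c)$ is a $C^1$ function of $(\zeta,\mu)$, and
\begin{equation}\label{linest}
\|\phi\|+|c|\le C\|e\|_{6/5},\qquad\|\phi\|_\infty\le C\big(\|e\|_2+\mu^{-1}\|e\|_{6/5}\big).
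\end{equation}
\end{prop}

\begin{proof}
Problem \eqref{lin} states that the symmetric form
\[
\mathcal B\big((\phi,c),(\psi,d)\big)=\langle\phi,\psi\rangle-5\int_\Omega W^4\phi\psi-\sum_j\int_\Omega Y_j\,(c_j\psi+d_j\phi)
\]
equals $\int_\Omega e\psi$ for all $(\psi,d)\in H^1(\Omega)\times\R^4$. The associated bounded self-adjoint operator $L$ is a $C^1$ function of $(\zeta,\mu)$. We claim that $L$ is bounded below, uniformly for small $\mu$. Being self-adjoint, it then has a uniformly bounded inverse, which is also $C^1$.

If the claim fails, there are parameters $\la_n$, $\zeta_n$, $\mu_n\to0$ and unit vectors $(\phi_n,c_n)$ with $L_n(\phi_n,c_n)\to0$. The functions $\tilde\phi_n(y)=\mu_n^{1/2}\phi_n(\zeta_n+\mu_ny)$ are bounded in $L^6$, with gradients bounded in $L^2$, on domains that exhaust $\R^3$. We extend them by zero. Along a subsequence, $c_n\to c$ and $\tilde\phi_n\to\phi\in D^{1,2}$ almost everywhere and weakly in $L^6\cap H^1_{\rm loc}$. By \eqref{close}, the rescaled functions $W_n$ converge pointwise to $w_{0,1}$ and are bounded by $Cw_{0,1}$. Testing against rescaled $C_c^\infty$ functions and against vectors $(0,d)$, we obtain, now with $(\zeta,\mu)=(0,1)$,
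\[
-\Delta\phi-5w^4\phi=\sum_jc_jY_j\quad\text{in }\R^3,\qquad\int_{\R^3}Y_j\phi=0 .
\]
Testing this equation against each $z_i$ gives $c=0$. Nondegeneracy and the orthogonality conditions then give $\phi=0$. Thus $\tilde\phi_n^2\rightharpoonup0$ in $L^3$, and since $w_{0,1}^4\in L^{3/2}$ we get $\int_\Omega W_n^4\phi_n^2\to0$. Testing against $(\phi_n,0)$ now shows that $\|\phi_n\|\to0$. Together with $c_n\to0$, this is a contradiction.

Only the second estimate in \eqref{linest} is left. The embedding $H^2(\Omega)\subset L^\infty(\Omega)$ and the $H^2$ estimate for the Neumann problem give
\[
\|\phi\|_\infty\le C\big(\|e\|_2+\|w^4\|_3\|\phi\|_6+|c|\,\|w^5\|_2\big),
\]
and we apply \eqref{el2} and the first estimate.
\end{proof}

\section{The nonlinear problem}\label{nonlinear}

We now correct $W$ so that $u=W+\phi$ is a weak solution of
\begin{equation}\label{nonlin}
-\Delta u+\la u-u^5=\sum_{j=0}^3c_jY_j,\qquad\pp_\nu u=0,\qquad\int_\Omega Y_j\phi=0\quad(j=0,\dots,3).
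\end{equation}
By \eqref{R}, this is \eqref{lin} with $e=N(\phi)-R$, where $N(\phi)=(W+\phi)^5-W^5-5W^4\phi$.

\begin{lemma}\label{fixed}
If $\delta_0$ is small, Problem \eqref{nonlin} has a solution $(\phi,c)\in H^1(\Omega)\times\R^4$ that is a $C^1$ function of $(\zeta,\mu)\in\mathcal O_\la$ and satisfies
\[
\|\phi\|+|c|\le C\mu\delta,\qquad\|\phi\|_\infty\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $T(e)$ be the first component of the solution of \eqref{lin}. By the H\"older and Sobolev inequalities, for $\|\phi\|,\|\psi\|\le1$,
\begin{equation}\label{N}
\|N(\phi)-N(\psi)\|_{6/5}\le C(\|\phi\|+\|\psi\|)\,\|\phi-\psi\| .
\end{equation}
Hence the map $\phi\mapsto T(N(\phi)-R)$ has Lipschitz constant at most $1/2$ on a ball of $H^1(\Omega)$ of fixed radius, centered at $0$. By \eqref{error}, the image of $0$ has norm $O(\mu\delta)$. So for small $\delta_0$ the iterates $\phi_0=0$, $\phi_{n+1}=T(N(\phi_n)-R)$ satisfy $\|\phi_n\|\le C\mu\delta$ and converge to the unique fixed point $\phi$ in that ball. The bound on $c$ follows from \eqref{linest}. The $C^1$ dependence follows from the implicit function theorem and uniqueness.

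Since $|N(\phi_n)|\le C(w^3+|\phi_n|^3)\phi_n^2$, we have $\|N(\phi_n)\|_2\le C\|\phi_n\|_\infty^2$. Then \eqref{linest}, \eqref{error} and \eqref{N} give
\[
\|\phi_{n+1}\|_\infty\le C_1\big(\delta+\|\phi_n\|_\infty^2\big).
\]
If $4C_1^2\delta_0\le1$, induction yields $\|\phi_n\|_\infty\le2C_1\delta$ for all $n$, and $\phi$ inherits this bound.
\end{proof}

\section{Final argument}\label{final}

With $u=W+\phi$ as in Lemma \ref{fixed}, define $F_\la\in C^1(\mathcal O_\la)$ by $F_\la(\zeta,\mu)=E_\la(u)$.

\begin{lemma}\label{reduced}
If $\delta_0$ is small, then $F_\la$ satisfies \eqref{F}, and $c=0$ at every critical point of $F_\la$.
\end{lemma}

\begin{proof}
By \eqref{nonlin}, $E_\la'(u)[\psi]=\sum_jc_j\int_\Omega Y_j\psi$. Differentiating the orthogonality conditions gives $\int_\Omega Y_j\,D_i\phi=-\int_\Omega\phi\,D_iY_j$. Therefore
\begin{equation}\label{DF}
D_iF_\la=E_\la'(u)[Z_i]-\sum_jc_j\int_\Omega\phi\,D_iY_j=\sum_jc_j\int_\Omega(Y_jZ_i-\phi\,D_iY_j).
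\end{equation}
Since $|D_iY_j|\le Cw^5$, we have $\int_\Omega\phi\,D_iY_j=O(\mu\delta)$. By \eqref{close} and \eqref{el1}, the last integral in \eqref{DF} thus equals $\int_{\R^3}Y_jz_i+O(\delta)$. These numbers form an invertible matrix for small $\delta_0$, so $\nabla F_\la=0$ implies $c=0$.

Next, apply $D_i$ to the identity $\langle W,\psi\rangle-\int_\Omega W^5\psi=\int_\Omega R\psi$ with $\psi$ fixed, and then take $\psi=\phi$. This gives $\langle Z_i,\phi\rangle-5\int_\Omega W^4Z_i\phi=\int_\Omega\phi\,D_iR$. Hence
\[
E_\la'(u)[Z_i]=\int_\Omega RZ_i+\int_\Omega\phi\,D_iR-\int_\Omega N(\phi)Z_i=\int_\Omega RZ_i+O(\mu^2\delta),
\]
by \eqref{error}, \eqref{N} and Lemma \ref{fixed}. The first equality in \eqref{DF} and Lemma \ref{expansion} now give $D_iF_\la=D_i\Psi_\la+O(\mu\delta^2)$, which is the gradient bound in \eqref{F}.

Finally, let $\mu\to0$ with $\zeta$ fixed. Then $\|\phi\|\to0$ and $\int_\Omega RW\to0$, while $\int_\Omega W^6\to\int_{\R^3}w_{0,1}^6$ by \eqref{close}. Since $\|W\|^2=\int_\Omega(W^6+RW)$, we conclude that $F_\la\to a_0:=\frac13\int_{\R^3}w_{0,1}^6$.
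\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
For small $\ve=\la-\la_0>0$, Lemmas \ref{crit} and \ref{reduced} provide a point $(\zeta,\mu)$ that satisfies \eqref{rate} and at which $c=0$. Then $u_\la=W+\phi$ is a bounded weak solution, hence a classical solution, of $\Delta u-\la u+u^5=0$ with $\pp_\nu u=0$. By \eqref{rate}, $\delta\asymp\mu\asymp\ve$. So $\|\phi\|_\infty\le C\mu$, whereas $W\ge C^{-1}\mu^{1/2}$ in $\Omega$. Hence $u_\la>0$.

Put $x_\la=\zeta$ and $\mu_\la=4g_\la(\zeta)/\la$. The location of $x_\la$ and the bounds on $g_\la(x_\la)$ are given by Lemma \ref{crit}. By \eqref{close}, $|W-w_{\zeta,\mu}|\le Crw\le C\mu^{1/2}$. Also $|\mu-\mu_\la|\le C\mu^2$ by \eqref{rate}, and $|\pp_\mu w|\le C\mu^{-3/2}$, so that $|w_{\zeta,\mu}-w_{\zeta,\mu_\la}|\le C\mu^{1/2}$. Altogether, $u_\la=w_{x_\la,\mu_\la}+O(\mu_\la^{1/2})$ uniformly in $\Omega$.
\end{proof}

\end{document}
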